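\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cSq}{{\mathcal{S}_q}}
\newcommand{\cRq}{{\mathcal{R}_q}}
\newcommand{\tcSq}{{\tilde{\mathcal{S}}_q}}
\newcommand{\tcRq}{{\tilde{\mathcal{R}}_q}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\tcX}{{\tilde{\mathcal{X}}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fq}{{\mathbb{F}_q}}
\newcommand{\K}{{\mathbb{K}}}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\dv}{{\rm div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On the automorphism groups of Skabelund's covers of the Suzuki and Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Giulietti, Montanucci, Quoos and Zini found the full automorphism groups of the Skabelund curves $\tcSq$ and $\tcRq$ with the help of classification theorems for finite groups and for curves with many automorphisms. We give one short proof for both families, which uses Castelnuovo's inequality and a class number argument instead. As an application, we also shorten their proof that these curves are not quotients of the corresponding Hermitian curves.
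\end{abstract}

\section{Introduction}

A curve of genus $g$ over a finite field $\mathbb F_\ell$ has at most $\ell+1+2g\sqrt\ell$ rational points, and it is said to be $\mathbb F_\ell$-maximal when it has exactly that many. Here curves are projective, non-singular and absolutely irreducible, and automorphisms are taken over the algebraic closure. The Hermitian, Suzuki and Ree curves are the classical examples; see \cite{HKT}. A further one is the Giulietti-Korchm\'aros curve \cite{GK}, a cyclic cover of the Hermitian curve.

Skabelund \cite{Sk} discovered that the other two curves have similar covers. Let $p\in\{2,3\}$, $s\geq1$, and
$$q_0=p^s,\qquad q=pq_0^2,\qquad m=q-pq_0+1.$$
The Suzuki curve ($p=2$) and the Ree curve ($p=3$) are given by
$$
\cSq:\ y^q+y=x^{q_0}(x^q+x),\qquad
\cRq:\left\{
\begin{array}{l}
y^q-y=x^{q_0}(x^q-x)\\
z^q-z=x^{2q_0}(x^q-x)
\end{array}\right..
$$
Adding the equation
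$$t^m=x^q-x$$
produces the $\mathbb F_{q^4}$-maximal curve $\tcSq$ and the $\mathbb F_{q^6}$-maximal curve $\tcRq$. Skabelund also showed, by computing with generators, that every automorphism of the base curve lifts to the cover. The full groups are described by the main results of Giulietti, Montanucci, Quoos and Zini \cite[Theorems 1 and 2]{GMQZ}.

\begin{theorem}\label{ThSuzuki}
We have $\aut(\tcSq)=\tilde S(q)\times C_m$, with $\tilde S(q)\cong\aut(\cSq)$ the Suzuki group and $C_m$ cyclic of order $m=q-2q_0+1$.
\end{theorem}

\begin{theorem}\label{ThRee}
We have $\aut(\tcRq)=\tilde R(q)\times C_m$, with $\tilde R(q)\cong\aut(\cRq)$ the Ree group and $C_m$ cyclic of order $m=q-3q_0+1$.
\end{theorem}

In \cite{GMQZ} the first factor is identified through the Kantor-O'Nan-Seitz theorem on $2$-transitive groups \cite{KOS}. Extra automorphisms are then excluded by the classification of large automorphism groups of curves of $2$-rank zero \cite{GK2} for $\tcSq$, and by Henn's theorem \cite{Henn} and the case division in its proof for $\tcRq$. The method was carried over to the curves between $\tcSq$ and $\cSq$ in \cite{ATV}. The curves between $\tcRq$ and $\cRq$ are treated in \cite{T}, using groups with trivially intersecting Sylow subgroups and Theorem \ref{ThRee} itself. For $\tcSq$, the invariance of the set of $\fq$-rational places can also be read off from the determination of all Weierstrass semigroups in \cite{BLM}.

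We prove Theorems \ref{ThSuzuki} and \ref{ThRee} together, in two steps. First, every automorphism of the cover descends to the base curve, since otherwise Castelnuovo's inequality would fail for the compositum of the base field and its image. Second, every automorphism of the base curve has exactly one lift defined over $\fq$, and these lifts form the first direct factor. We need only textbook results on function fields and classical properties of $\cSq$ and $\cRq$. Neither the maximality of the covers nor Skabelund's lifts are used.

The principle that a cover with enough ramification is preserved by all automorphisms is an old one; see Accola \cite{Acc}, and Kontogeorgis \cite{Kon} for cyclic covers of the line. Accola's condition, that the genus of the cover exceed $m^2g+(m-1)^2$ with $g$ the genus of the base, fails for our curves, but comparing two conjugate subfields directly requires less. Among recent papers on maximal curves, \cite{BBTZ} uses the same principle for maps to the line, and \cite{MW} descends and lifts along Kummer covers for quotients of the Hermitian and Giulietti-Korchm\'aros curves.

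We also obtain a common proof of \cite[Theorems 3 and 4]{GMQZ}. Write $\cH_Q$ for the Hermitian curve $y^Q+y=x^{Q+1}$.

\begin{theorem}\label{Covered}
There is no Galois covering $\cH_{q^2}\to\tcSq$, and there is no Galois covering $\cH_{q^3}\to\tcRq$.
\end{theorem}

Section \ref{Sec:Prelim} fixes the notation and lists the facts that we quote. Theorems \ref{ThSuzuki} and \ref{ThRee} are proved in Section \ref{Sec:Aut}. Section \ref{Sec:Covering} contains the application to Theorem \ref{Covered}.

\section{Preliminary results on the curves $\tcSq$ and $\tcRq$}\label{Sec:Prelim}

Let $(\cX,\tcX)$ stand for $(\cSq,\tcSq)$ if $p=2$ and for $(\cRq,\tcRq)$ if $p=3$. Let $\K$ be the algebraic closure of $\fq$, and put
$$F_0=\fq(\cX),\quad F=\K(\cX),\quad \tilde F=\K(\tcX)=F(t),\quad f=x^q-x,\quad N=q^p+1.$$
We regard $\aut(\cX)$ and $\aut(\tcX)$ as the groups of $\K$-automorphisms of $F$ and $\tilde F$. The following properties of the base curve are classical; see \cite{HS,Ped,HP} and \cite[Sections 12.2 and 12.4]{HKT}.

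\begin{itemize}
\item The genus $g$ of $\cX$ is $q_0(q-1)$ if $p=2$, and $\frac32q_0(q-1)(q+q_0+1)$ if $p=3$.
\item The set $\cO$ of $\fq$-rational places of $\cX$ has size $N$. It consists of the unique pole $P_\infty$ of $x$ and of the zeros of $f$, which are simple. Thus
\begin{equation}\label{divf}
\dv(f)=\sum_{P\in\cO}P-NP_\infty .
\end{equation}
\item The group $\aut(\cX)$ is the Suzuki group ${}^2B_2(q)$ or the Ree group ${}^2G_2(q)$, and its elements are defined over $\fq$. In particular they preserve $F_0$ and $\cO$.
\item The $L$-polynomial of $\cX$ over $\fq$ has the form $(1+pq_0T+qT^2)^a(1+qT^2)^b$, with $b=0$ if $p=2$. So the group of divisor classes of degree zero of $F_0$ has order
$$h=(q+pq_0+1)^a(q+1)^b.$$
\end{itemize}

\begin{lemma}\label{Numbers}
The integer $m$ divides $N$, is prime to $2p(q-1)h$, and satisfies $3g+2m<N$.
\end{lemma}

\begin{proof}
We have $N=m(q+2q_0+1)$ if $p=2$, and $N=m(q+3q_0+1)(q+1)$ if $p=3$. As $m=pq_0(q_0-1)+1$, it is prime to $2p$. Hence it is prime to $q+1=m+pq_0$ and to $q+pq_0+1=m+2pq_0$, and so to $h$. It is prime to $q-1$ because $N\equiv2\pmod{q-1}$.

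If $p=2$, then $3g+2m<(3q_0+2)q\leq q^2$. If $p=3$, then $3g<9q_0q(q-1)\leq q^2(q-1)$ and $2m<q^2$.
\end{proof}

By \eqref{divf}, the valuation of $f$ is congruent to $1$ modulo $m$ on $\cO$ and is zero elsewhere. Kummer theory \cite[Proposition 3.7.3]{Sti} shows that $\tilde F/F$ is cyclic of degree $m$, with Galois group
$$C_m=\{t\mapsto\lambda t\mid\lambda\in\K,\ \lambda^m=1\},$$
and that it is totally ramified over $\cO$ and unramified elsewhere. For a field $F\subseteq E\subseteq\tilde F$ with $[E:F]=d$, the Riemann-Hurwitz formula therefore reads
\begin{equation}\label{RH}
2g(E)-2=d(2g-2)+(d-1)N.
\end{equation}

\begin{theorem}[Castelnuovo's inequality, {\cite[Theorem 3.11.3]{Sti}}]\label{Castelnuovo}
Let a function field $E/\K$ be the compositum of two subfields $E_1/\K$ and $E_2/\K$ of finite indices $d_1$ and $d_2$. Then
$$g(E)\leq d_1g(E_1)+d_2g(E_2)+(d_1-1)(d_2-1).$$
\end{theorem}

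\section{The automorphism groups of $\tcSq$ and $\tcRq$}\label{Sec:Aut}

\begin{lemma}\label{Descent}
Every $\alpha\in\aut(\tcX)$ satisfies $\alpha(F)=F$.
\end{lemma}

\begin{proof}
The fields $F$ and $\alpha(F)$ both have genus $g$ and index $m$ in $\tilde F$. Hence they have the same index $d$ in their compositum $E$, and $d$ divides $m$. Theorem \ref{Castelnuovo} gives $g(E)\leq2dg+(d-1)^2$, which by \eqref{RH} amounts to
$$(d-1)N\leq2dg+2d(d-1).$$
If $d>1$, then $d\geq3$ since $m$ is odd, and so
$$N\leq\frac{2d}{d-1}\,g+2d\leq3g+2m,$$
against Lemma \ref{Numbers}. Thus $d=1$, that is, $F=E=\alpha(F)$.
\end{proof}

\begin{lemma}\label{Lift}
For every $\sigma\in\aut(\cX)$ there is exactly one $u_\sigma\in F_0$ such that $\sigma(f)=u_\sigma^mf$.
\end{lemma}

\begin{proof}
Since $\sigma$ permutes $\cO$, Equation \eqref{divf} shows that $\sigma(f)/f\in F_0$ has divisor $mD$, where
$$D=\frac Nm\big(P_\infty-\sigma(P_\infty)\big).$$
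The class of $D$ is annihilated by the coprime integers $m$ and $h$. Hence $D=\dv(u)$ for some $u\in F_0$, and $\sigma(f)/f=cu^m$ with $c\in\mathbb F_q^*$. As $m$ is prime to $q-1$, raising to the $m$-th power is a bijection of $\mathbb F_q^*$. So $c$ can be absorbed into $u$. For the same reason $F_0$ contains no $m$-th root of unity other than $1$, which gives uniqueness.
\end{proof}

\noindent{\bf Theorems \ref{ThSuzuki} and \ref{ThRee}.}
{\it The group $\aut(\tcX)$ is the direct product of a subgroup isomorphic to $\aut(\cX)$ and of $C_m$.}

\begin{proof}
By Lemma \ref{Descent}, restriction to $F$ is a homomorphism $\aut(\tcX)\to\aut(\cX)$, and its kernel is $C_m$. Since $(u_\sigma t)^m=\sigma(f)$, each $\sigma\in\aut(\cX)$ extends to an automorphism $\tilde\sigma$ of $\tilde F$ with $\tilde\sigma(t)=u_\sigma t$. For $\sigma,\tau\in\aut(\cX)$, the product $\tilde\sigma\tilde\tau$ extends $\sigma\tau$ and multiplies $t$ by $\sigma(u_\tau)u_\sigma\in F_0$. This factor equals $u_{\sigma\tau}$ by the uniqueness in Lemma \ref{Lift}. Therefore $\sigma\mapsto\tilde\sigma$ is a homomorphism and a section of the restriction map, and its image is a complement to $C_m$. Finally, $\tilde\sigma$ commutes with $t\mapsto\lambda t$, because both composites act as $\sigma$ on $F$ and send $t$ to $\lambda u_\sigma t$.
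\end{proof}

\begin{remark}
Lemma {\rm\ref{Numbers}} remains true when $m$ is replaced by a divisor $n$ of $m$. The same proof thus shows that the cover $t^n=x^q-x$ of $\cX$ has automorphism group isomorphic to $\aut(\cX)\times C_n$, as found in {\rm\cite{ATV}} and {\rm\cite{T}}.
\end{remark}

\section{Non-existence of Galois coverings by the Hermitian curve}\label{Sec:Covering}

Put $Q=q^p$, so that $N=Q+1$ is prime to $3p$. Equation \eqref{RH} with $d=m$ gives $2g(\tcX)-2=(q-2)N$. In this section we quote three more facts.

\begin{itemize}
\item The stabilizer in $\aut(\cX)$ of a place in $\cO$ has order $Q(q-1)$. The stabilizer of any other place has order $1$ or $m$; see \cite[Section 2]{Sk}.
\item The curve $\cH_Q$ has $2g(\cH_Q)-2=(Q-2)N$ and has $Q^3+1$ points over $\mathbb F_{Q^2}$. Its automorphism group is ${\rm PGU}(3,Q)$ and is defined over $\mathbb F_{Q^2}$; see \cite{HKT}.
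\item Let $i(\sigma)$ be the contribution of a non-trivial $\sigma\in{\rm PGU}(3,Q)$ to the degree of the different in Hilbert's formula. Either $i(\sigma)\in\{1,2,3,N+1\}$, or $i(\sigma)\in\{0,N\}$ and the order of $\sigma$ divides $N$; see \cite[Theorem 2.7]{MZ}.
\end{itemize}

The estimates for $|G|$, the reduction modulo $N$, and the idea of letting homologies act on the quotient are taken from \cite[Section 6]{GMQZ}; see also \cite{DM}. What changes is that a common eigenvector takes the place of the list of maximal subgroups of ${\rm PGU}(3,Q)$, and no value of $|G|$ needs separate treatment.

\medskip
\noindent{\bf Theorem \ref{Covered}.}
{\it No subgroup $G$ of ${\rm PGU}(3,Q)$ satisfies $\cH_Q/G\cong\tcX$.}

\begin{proof}
Assume that $G$ is such a subgroup. The Riemann-Hurwitz formula gives
\begin{equation}\label{Different}
(Q-2)N=|G|(q-2)N+\sum_{\sigma\in G,\,\sigma\ne1}i(\sigma).
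\end{equation}
As $m<q-2$, it follows that $m|G|<N$. By the Hasse-Weil bound, $\cH_Q/G$ has at most $N(Qq-Q+1)$ points over $\mathbb F_{Q^2}$. Hence $Q^2-Q+1\leq|G|(Qq-Q+1)$, and so $q|G|\geq Q$. Since $2m\geq q+2$, we obtain
\begin{equation}\label{Window}
N<2m|G|<2N.
\end{equation}
We reach a contradiction by showing that $N$ divides $2m|G|$.

The sum in \eqref{Different} is a multiple of $N$. Its terms have residues $0$, $1$, $2$ or $3$ modulo $N$, and $3|G|<m|G|<N$. So every residue is $0$, and the order of every element of $G$ divides $N$. In particular, $|G|$ is prime to $3p$.

As $3\nmid N$, we may identify ${\rm PGU}(3,Q)$ with ${\rm SU}(3,Q)$, acting on the Hermitian space $V=\mathbb F_{Q^2}^3$. Because $p\nmid|G|$, the $G$-module $V\otimes\K$ is a direct sum of irreducible modules whose dimensions divide $|G|$. None has dimension $3$, so one has dimension $1$. Its character $\chi$ satisfies $\chi^{Q+1}=1$. Therefore
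$$\frac1{|G|}\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma$$
is defined over $\mathbb F_{Q^2}$ and is a non-zero self-adjoint projection of $V$ onto the $\chi$-eigenspace. This eigenspace is then non-degenerate, and so contains a non-isotropic vector $v$.

The maps that fix $v^\perp$ pointwise and multiply $v$ by an $N$-th root of unity induce a subgroup $Z\leq{\rm PGU}(3,Q)$ of order $N$. It commutes with $G$, since $G$ preserves $\langle v\rangle$ and $v^\perp$, and it fixes the points of $\cH_Q$ on the line $v^\perp$. Thus $\bar Z=Z/(Z\cap G)$ acts faithfully on $\tcX$ and fixes a place.

By Lemma \ref{Descent}, the stabilizer of a place of $\tcX$ maps to the stabilizer of the place of $\cX$ below it. The kernel is $C_m$ over $\cO$ and is trivial elsewhere. Hence $|\bar Z|$ divides $mQ(q-1)$. It also divides $N$, and $\gcd(N,Q(q-1))\leq2$, so $|\bar Z|$ divides $2m$. Then $N=|\bar Z|\cdot|Z\cap G|$ divides $2m|G|$, contrary to \eqref{Window}.
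\end{proof}

\end{document}
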